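\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mypar}[1]{\vspace{0.1in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb E}
\newcommand{\diag}{\mathrm{diag}}

\title{Detecting random walks on graphs: the error exponent up to a constant factor in SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\mypar{Abstract} A Markov chain moves on a graph and raises the mean of the Gaussian sensor at the node it occupies, by an amount that depends on the node. Bajovi\'c, Moura and Vukobratovi\'c bounded the Neyman-Pearson error exponent of this problem from below by comparing the signal-to-noise ratio (SNR) with the entropy of the walk. We prove a strictly larger lower bound, which compares the overlap of two coupled copies of the walk with their mutual information, and an upper bound of the same form. For every chain and every profile of sensors, the two bounds determine the error exponent up to a factor $3$ in SNR, and the detectability threshold up to a factor $2$. Both factors are optimal for these bounds. A version with moments of order $p>1$ replaces the factor $2$ by $p$, and so characterizes the threshold exactly as $p\downarrow1$. We also derive explicit bounds. With equal SNRs $\beta^2$ and bounded degrees, the exponent stays away from zero, whatever the size of the graph, if $(e^{\beta^2/2}-1)\sum_n e^{-h(n)}>1$, where $h(n)$ bounds the entropy of the position after $n$ steps. The entropy condition is the case $h(n)=nh(1)$.

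\mypar{Keywords} Random walk, hypothesis testing, error exponent, self-coupling, second moment method, reverse hypercontractivity, directed polymer.

\section{Introduction}

An agent moves among $N$ nodes according to a known transition matrix $P$. At each time step every node reports a standard Gaussian number, except that the node $i$ holding the agent adds $\beta_i$ to its report. From $t$ rounds of reports we must decide whether the agent exists. At a fixed false alarm level, the best test misses the agent with probability $e^{-\zeta t+o(t)}$. We want to understand $\zeta$ in terms of $P$ and $\beta$.

The main theorem of Bajovi\'c, Moura and Vukobratovi\'c~\cite{BMV} is a lower bound $\underline\zeta\le\zeta$, which is positive exactly when half the mean SNR exceeds the entropy rate of the walk. Its proof treats distinct paths as if they shared no measurements. Paths that separate can meet again, however, and ignoring this can cost an unbounded factor in SNR. We give a bound that accounts for such meetings and loses only an absolute constant factor.

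\mypar{Related literature} For equal SNRs, the bound $\underline\zeta$ is due to Agaskar and Lu~\cite{AL}. Applications and earlier work on lattices are surveyed in~\cite{BMV}, and hidden processes with random state durations are studied in~\cite{BHSVS}.

The likelihood ratio is the normalized partition function of a directed polymer, and the entropy condition is also known in that setting~\cite[Proposition 5.1]{Comets}. Comets and Vargas~\cite{CV} improve it using fractional moments of partition functions over blocks of several steps. Their results and Lacoin's~\cite{Lacoin} show that the threshold is zero on $\mathbb Z$ and $\mathbb Z^2$; see also~\cite{BL}. On general graphs, Cosco, Seroussi and Zeitouni~\cite{CSZ} obtain positive exponents at all SNRs under heat kernel and volume assumptions. They also show that the plain second moment threshold can be zero when the true one is positive. The usual remedy in testing problems is to modify the prior before taking the second moment, see, e.g.,~\cite{PWB}.

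For general Gaussian mixtures, Abdalla, Paouris and Vershynin~\cite{APV} show that an overlap functional gives the detection radius up to constants, under regularity conditions. Kahane had conjectured that a Gaussian multiplicative chaos with covariance $K$ is nondegenerate exactly when $e^{K/2}$ is integrable after a change of measure. Sato and Tamashiro~\cite{ST} disproved sufficiency, and Shamov~\cite{Shamov}, who reviews the conjecture, proved that polynomial moments of $K$ are necessary. Our lower bound is a quantitative, finite-dimensional statement in the direction of necessity. Self-couplings and rate-distortion integrals appear in estimates of Gaussian suprema and free energies by Liu~\cite{Liu1,Liu2} and by Chu and Raginsky~\cite{CR}. An estimate of the free energy up to a multiplicative constant does not locate $\zeta$, which is the difference between the annealed and the quenched free energy.

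\mypar{Contributions} We introduce two noise-free variational quantities $\zeta_-$ and $\zeta_+$. When all SNRs are multiplied by $\sigma$, we prove that
\[
\underline\zeta(\sigma)<\zeta_-(\sigma)\le\zeta(\sigma)\le\zeta_+(\sigma)\le\zeta_-(3\sigma).
\]
No symmetry, reversibility or degree bound is assumed. We show that the constants are optimal, and we characterize the detectability threshold of any sequence of walks. The quantities $\zeta_\pm$ are limits of finite optimization problems, and we do not obtain a closed formula for $\zeta$. We do give a bound in terms of $N\times N$ matrices that is still strictly better than $\underline\zeta$, and scalar bounds for equal SNRs. The factor $3$ is not claimed for these relaxations.

The proof uses two known tools. The lower bound comes from Borell's reverse hypercontractivity~\cite{Borell}, applied to the dual optimizer of a tilted moment. Applying noise to a statistic at a higher SNR is also an ingredient of the reductions of Nagda and Wein~\cite{NW}, under structural assumptions on the model. The upper bound adapts to two different priors the stochastic control proof of a Gaussian convexity property, as presented by Chen~\cite{Chen}.

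\mypar{Paper organization} Section~\ref{sec-setup} describes the model and the known bounds. Section~\ref{sec-couplings} introduces self-couplings and states the core inequality. Section~\ref{sec-main} gives the main results, and Section~\ref{sec-core} proves the core inequality. Section~\ref{sec-explicit} derives the explicit bounds, Section~\ref{sec-tight} proves optimality of the constants, and Section~\ref{sec-conclusion} concludes.

\mypar{Notation} Logarithms are natural, $x_+=\max\{x,0\}$, $\mathbf 1$ is the all-ones vector, and $\lambda(A)$ is the spectral radius of $A$. The vector $Z$ is standard Gaussian, and $\|f\|_a=(\E f(Z)^a)^{1/a}$ for $f>0$ and $a\ne0$. For $p>1$ we put $q=p/(p-1)$. We write $D(\cdot\|\cdot)$ for relative entropy. We often use the following consequence of Jensen's inequality, for probability vectors $\nu,\eta$ and a positive vector $f$:
\begin{equation}\label{eq-gibbs}
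\sum_s\nu_s\log f_s\le D(\nu\|\eta)+\log\sum_s\eta_sf_s .
\end{equation}

\section{Problem setup}
\label{sec-setup}

Let $P$ be an irreducible, aperiodic transition matrix on $V=\{1,\dots,N\}$, $N\ge2$, with stationary distribution $\pi$. Let $\beta\in\mathbb R^N$ be nonzero. Denote by $\mathcal S^t$ the set of paths $s=(s_1,\dots,s_t)$ whose probability $\mu_s=\pi_{s_1}P_{s_1s_2}\cdots P_{s_{t-1}s_t}$ is positive. The signal of a path is the vector $x_s\in\mathbb R^{N\times t}$ with entries $x_s(i,k)=\beta_i1_{\{s_k=i\}}$. We observe $X$ and test
\[
\mathcal H_0:\ X=Z\qquad\text{against}\qquad \mathcal H_1:\ X=\sqrt\sigma\,x_S+Z,
\]
where $S\sim\mu$ is independent of $Z$. The factor $\sigma>0$ scales all SNRs together. It can be absorbed into $\beta$, and we omit it when $\sigma=1$.

\mypar{Error exponent} For a nonzero vector $\eta\ge0$ indexed by $\mathcal S^t$, define
\[
\ell^\sigma_s(y)=e^{\sqrt\sigma\langle x_s,y\rangle-\sigma|x_s|^2/2},\qquad L^\sigma_\eta=\sum_s\eta_s\ell^\sigma_s .
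\]
Then $\E[\ell_s^\sigma(Z)f(Z)]=\E f(Z+\sqrt\sigma x_s)$, and $L^\sigma_\mu$ is the likelihood ratio. By~\cite[Section II]{BMV}, at every false alarm level in $(0,1)$ the error exponent exists and equals
\begin{equation}\label{eq-zeta}
\zeta(\sigma)=\lim_{t\to\infty}\frac{G_t(\sigma)}t,\qquad G_t(\sigma)=-\E\log L_\mu^\sigma(Z).
\end{equation}
It is nondecreasing in $\sigma$, because a lower SNR can be simulated by adding noise and rescaling.

\mypar{Known bounds} Let $\Delta$ be the set of probability distributions $\theta$ on $V\times V$ that vanish where $P$ does and whose two marginals are equal, say to $\overline\theta$. Put
\[
H(\theta)=-\sum_{i,j}\theta_{ij}\log\frac{\theta_{ij}}{\overline\theta_i},\qquad
D(\theta\|P)=\sum_{i,j}\theta_{ij}\log\frac{\theta_{ij}}{\overline\theta_iP_{ij}},\qquad
R(\theta)=\sum_i\overline\theta_i\frac{\beta_i^2}2 .
\]
Theorem 8 and Proposition 2 of~\cite{BMV} state that $\underline\zeta\le\zeta\le\overline\zeta$. After the inner minimization carried out in Section VI of that paper, the bounds read
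\begin{equation}\label{eq-old}
\underline\zeta(\sigma)=\min_{\theta\in\Delta}\Big\{D(\theta\|P)+\big(\sqrt{\sigma R(\theta)}-\sqrt{H(\theta)}\big)_+^2\Big\},\qquad
\overline\zeta(\sigma)=\sigma\sum_i\pi_i\frac{\beta_i^2}2 .
\end{equation}

\section{Self-couplings and tilted moments}
\label{sec-couplings}

This section defines the quantities in our bounds and states the inequality on which they rest. The two lemmas are proved in Appendix A.

\mypar{Self-couplings} The overlap of two paths is the total SNR at their meetings,
\[
K(s,s')=\langle x_s,x_{s'}\rangle=\sum_{k=1}^t\beta_{s_k}^21_{\{s_k=s'_k\}} .
\]

\begin{definition}
A self-coupling of a distribution $\nu$ on $\mathcal S^t$ is a distribution $\Gamma$ on $\mathcal S^t\times\mathcal S^t$ with both marginals equal to $\nu$. The set of these is $\Pi(\nu)$. We put
\[
R(\Gamma)=\frac12\sum_{s,s'}\Gamma(s,s')K(s,s'),\qquad I(\Gamma)=D(\Gamma\|\nu\otimes\nu),
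\]
and, for a function $\varphi$ of two variables,
\begin{equation}\label{eq-Lambda}
\Lambda_t[\varphi]=\inf_\nu\Big\{D(\nu\|\mu)+\sup_{\Gamma\in\Pi(\nu)}\varphi\big(R(\Gamma),I(\Gamma)\big)\Big\}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem-limit}
Let $\varphi$ be a supremum of functions $aR-bI$ with $b\ge0$ and $0\le a\le a_0<\infty$. Then $\Lambda_t[\varphi]/t$ converges as $t\to\infty$.
\end{lemma}

Optimizing over $\kappa$ shows that, for $R,I\ge0$,
\begin{equation}\label{eq-envelope}
\big(\sqrt R-\sqrt I\big)_+^2=\sup_{\kappa>0}\ \kappa\Big(\frac R{1+\kappa}-I\Big).
\end{equation}
Hence the following limits exist:
\begin{equation}\label{eq-pm}
\zeta_-(\sigma)=\lim_{t\to\infty}\frac1t\Lambda_t\Big[\big(\sqrt{\sigma R}-\sqrt I\big)_+^2\Big],\qquad
\zeta_+(\sigma)=\lim_{t\to\infty}\frac1t\Lambda_t\Big[\sigma R-\frac I2\Big].
\end{equation}

\mypar{Tilted moments} For $p>1$ define
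\begin{equation}\label{eq-psi}
\psi_p(\nu,\sigma)=\min_\eta\big\{D(\nu\|\eta)+\log\|L^\sigma_\eta\|_p\big\},
\end{equation}
where $\eta$ runs over probability vectors with the same support as $\nu$. Thus we may change the prior before taking a moment, and we pay for the change in relative entropy. Part~2 of the next lemma is the standard duality for entropic transport, see~\cite{Csiszar,Feydy}.

\begin{lemma}\label{lem-dual}
The minimum in~\eqref{eq-psi} is attained, and the following hold.
\begin{enumerate}
\item We have
\[
\psi_p(\nu,\sigma)=\max_{\Phi>0,\ \E\Phi(Z)=1}\ \sum_s\nu_s\log\E\,\Phi(Z+\sqrt\sigma x_s)^{1/q}.
\]
A maximizer is $\Phi=(L^\sigma_\eta/\|L_\eta^\sigma\|_p)^p$, where $\eta$ is a minimizer in~\eqref{eq-psi}. In particular, $\psi_p$ is convex in $\nu$.
\item We have $\psi_2(\nu,\sigma)=\max_{\Gamma\in\Pi(\nu)}\{\sigma R(\Gamma)-I(\Gamma)/2\}$.
\end{enumerate}
\end{lemma}

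\subsection{A two-sided inequality for Gaussian mixtures}

The next theorem is the core of the paper. Its proof, in Section~\ref{sec-core}, applies to any finite family of vectors $x_s$ and any positive prior $\mu$.

\begin{theorem}\label{thm-core}
Fix $\sigma>0$ and let $\nu^\star_s=\E[\mu_s\ell^\sigma_s(Z)/L^\sigma_\mu(Z)]$. For all $p>1$, $\kappa>0$ and all distributions $\nu$,
\begin{equation}\label{eq-core}
D(\nu^\star\|\mu)+q\kappa\,\psi_p\Big(\nu^\star,\frac\sigma{p(1+\kappa)}\Big)\ \le\ G_t(\sigma)\ \le\ D(\nu\|\mu)+\frac{\psi_p(\nu,\sigma)}{p-1}.
\end{equation}
\end{theorem}

\section{Lower and upper bounds on $\zeta$}
\label{sec-main}

Our main result is the following.

\begin{theorem}\label{thm-main}
For every $P$ and $\beta$ as in Section~\ref{sec-setup} and every $\sigma>0$,
\begin{equation}\label{eq-main-1}
\underline\zeta(\sigma)<\zeta_-(\sigma)\le\zeta(\sigma)\le\zeta_+(\sigma)\le\overline\zeta(\sigma).
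\end{equation}
Moreover, for every $\epsilon\in(0,1]$,
\begin{equation}\label{eq-main-2}
\epsilon\,\zeta_+\Big(\frac\sigma{2+\epsilon}\Big)\le\zeta_-(\sigma).
\end{equation}
For no $\epsilon\in(0,1]$ can $2+\epsilon$ be replaced by a smaller constant valid for all walks, even with $\zeta(\sigma)$ on the right-hand side.
\end{theorem}

The case $\epsilon=1$ gives $\zeta(\sigma/3)\le\zeta_-(\sigma)\le\zeta(\sigma)$, so the new lower bound is always within $4.8$ dB of the truth.

By~\eqref{eq-main-1}, $\zeta$ is positive on every finite graph, so a threshold is a property of a sequence of problems. Take any sequence of pairs $(P,\beta)$, with exponents $\zeta^{(n)}$, and any scales $r_n>0$, for instance $r_n=1$. Define
\[
\sigma^\star=\inf\Big\{\sigma>0:\ \limsup_{n\to\infty}\zeta^{(n)}(\sigma)/r_n>0\Big\}\in[0,\infty].
\]
Define $\sigma_p$ in the same way, with $\zeta$ replaced by
\[
\zeta_p(\sigma)=\limsup_{t\to\infty}\frac1t\inf_\nu\Big\{D(\nu\|\mu)+\frac{\psi_p(\nu,\sigma)}{p-1}\Big\}.
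\]
By Lemma~\ref{lem-dual}, $\zeta_2=\zeta_+$, so $\sigma_2$ depends only on how two copies of the walk meet.

\begin{theorem}\label{thm-threshold}
For every $p>1$ and $\epsilon\in(0,1]$,
\begin{equation}\label{eq-p}
\epsilon\,\zeta_p\Big(\frac\sigma{p+\epsilon}\Big)\le\zeta(\sigma)\le\zeta_p(\sigma).
\end{equation}
Hence $\sigma_p\le\sigma^\star\le p\,\sigma_p$ for every sequence, and $\sigma^\star=\lim_{p\downarrow1}\sigma_p$. For $p=2$, each of the cases $\sigma^\star=\sigma_2$ and $\sigma^\star=2\sigma_2$ occurs with $0<\sigma_2<\infty$.
\end{theorem}

\subsection{Interpretations and an application example}

\mypar{Interpretation through self-couplings} In~\eqref{eq-Lambda}, the agent first chooses a law $\nu$ for its path and pays $D(\nu\|\mu)$. The detector then couples two copies of $\nu$ so that they overlap a lot while sharing little information. If the copies are identical, then $R$ is half the expected SNR along the path and $I$ is the entropy of the path, as in~\eqref{eq-old}. The gain comes from couplings in which the copies separate and meet again. Theorem~\ref{thm-main} shows that, up to a constant factor in SNR, such couplings account for the whole exponent.

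\mypar{Condition for detectability} The following consequence is proved in Section~\ref{sec-explicit}.

\begin{corollary}\label{cor-detect}
Consider a family of walks with uniformly bounded out-degrees and a common value $\beta_i\equiv\beta$. Suppose that for every walk in the family and every $n\ge1$, each row of $P^n$ has Shannon entropy at most $h(n)$. If
\begin{equation}\label{eq-detect}
\big(e^{\beta^2/2}-1\big)\sum_{n\ge1}e^{-h(n)}>1,
\end{equation}
then $\zeta_-$, and hence $\zeta$, is bounded away from zero over the family.
\end{corollary}

If all rows of $P$ have entropy $H$, we may always take $h(n)=nH$. Then~\eqref{eq-detect} becomes $\beta^2/2>H$, the condition of~\cite{AL,BMV}. When different paths lead to the same node, the position has less entropy than the path, and~\eqref{eq-detect} takes advantage of this.

\mypar{Application example: sensor grids} Consider simple random walks on $d$-dimensional tori of odd side. Here $\underline\zeta=0$ for all $\beta^2\le2\log(2d)$. We may take for $h(n)$ the entropy of the $n$-step law on $\mathbb Z^d$, which is at most $\frac d2\log n+O(1)$. For $d\le2$ the series diverges, so~\eqref{eq-detect} holds for every $\beta\neq0$, in agreement with~\cite{CV,Lacoin}.

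For $d=3$ we have $h(1)=\log6$ and $h(2)=\frac16\log6+\frac16\log36+\frac23\log18$. For larger $n$, add to the position an independent uniform point of $[-1,1]\times[-\frac12,\frac12]^2$. By parity the translated boxes have disjoint interiors, so the sum has differential entropy $h(n)+\log2$. Its total variance is $n+\frac12$. Since the Gaussian maximizes entropy, $e^{-h(n)}\ge2\big(2\pi e(n+\frac12)/3\big)^{-3/2}$. Bounding the sum over $n\ge3$ by an integral gives
\[
\sum_{n\ge1}e^{-h(n)}\ge0.166+0.059+0.157>0.38 .
\]
So $\beta^2\ge2.6$ suffices on all these tori, whereas the entropy condition needs $\beta^2>2\log6\approx3.58$.

\subsection{Proofs of Theorems~\ref{thm-main} and~\ref{thm-threshold}}

Take $p=2$ in~\eqref{eq-core}. By part~2 of Lemma~\ref{lem-dual},
\begin{equation}\label{eq-psi2}
2\kappa\,\psi_2\Big(\nu,\frac\sigma{2(1+\kappa)}\Big)=\max_{\Gamma\in\Pi(\nu)}\kappa\Big(\frac{\sigma R(\Gamma)}{1+\kappa}-I(\Gamma)\Big).
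\end{equation}
The law $\nu^\star$ does not depend on $\kappa$. We may therefore take the supremum over $\kappa$ on the left of~\eqref{eq-core}, using~\eqref{eq-envelope}, and the infimum over $\nu$ on the right. This gives
\[
\Lambda_t\Big[\big(\sqrt{\sigma R}-\sqrt I\big)^2_+\Big]\le G_t(\sigma)\le\Lambda_t\Big[\sigma R-\frac I2\Big],
\]
and so $\zeta_-\le\zeta\le\zeta_+$. Every $\Gamma\in\Pi(\mu)$ satisfies $\sigma R(\Gamma)\le t\overline\zeta(\sigma)$, so the choice $\nu=\mu$ gives $\zeta_+\le\overline\zeta$. The strict inequality $\underline\zeta<\zeta_-$ is part of Proposition~\ref{prop-matrix} below.

The choice $\kappa=\epsilon/2$ in~\eqref{eq-envelope} gives
\[
\big(\sqrt{\sigma R}-\sqrt I\big)_+^2\ge\epsilon\Big(\frac{\sigma R}{2+\epsilon}-\frac I2\Big).
\]
Since also $D(\nu\|\mu)\ge\epsilon D(\nu\|\mu)$, we obtain~\eqref{eq-main-2}.

For general $p$, take $\kappa=\epsilon/p$ in~\eqref{eq-core}. Then $q\kappa=\epsilon/(p-1)$ and $p(1+\kappa)=p+\epsilon$, and~\eqref{eq-p} follows in the same way. It implies $\sigma_p\le\sigma^\star\le(p+\epsilon)\sigma_p$, and we let $\epsilon\downarrow0$. The optimality statements of both theorems are proved in Section~\ref{sec-tight}.

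\section{Proof of the two-sided inequality}
\label{sec-core}

We prove Theorem~\ref{thm-core}. Replacing $x_s$ by $\sqrt\sigma x_s$, we may assume $\sigma=1$.

\subsection{Proof of the upper bound}

We use the following formula; see also~\cite{Chen} for a proof of this version.

\begin{lemma}[Bou\'e-Dupuis~\cite{BD}]\label{lem-BD}
Let $W$ be a standard Brownian motion in $\mathbb R^n$, let $F:\mathbb R^n\to\mathbb R$ be Lipschitz, and let $c>0$. Then
\[
\frac1c\log\E e^{cF(Z)}=\sup_u\E\Big[F\Big(W_1+c\int_0^1u_\tau\,d\tau\Big)-\frac c2\int_0^1|u_\tau|^2d\tau\Big],
\]
where $u$ runs over progressively measurable processes with $\E\int_0^1|u_\tau|^2d\tau<\infty$.
\end{lemma}

Fix $\nu$, let $\eta$ be a minimizer in~\eqref{eq-psi}, and put $\omega_s=\mu_s^{1/q}\eta_s^{1/p}$. The functions $\log L_\mu$, $\log L_\eta$ and $\log L_\omega$ are Lipschitz, as their gradients are convex combinations of the $x_s$. Since $\ell_s(y+v)=\ell_s(y)^{1/q}\ell_s(y+pv)^{1/p}$, H\"older's inequality gives
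\[
\log L_\omega(y+v)\le\frac1q\log L_\mu(y)+\frac1p\log L_\eta(y+pv).
\]
Apply this with $y=W_1$ and $v=\int_0^1u_\tau d\tau$. By Lemma~\ref{lem-BD} with $c=p$,
\begin{align*}
\E\Big[\log L_\omega(W_1+v)-\frac12\int_0^1|u_\tau|^2d\tau\Big]
&\le-\frac{G_t}q+\frac1p\E\Big[\log L_\eta(W_1+pv)-\frac p2\int_0^1|u_\tau|^2d\tau\Big]\\
&\le-\frac{G_t}q+\frac1p\log\|L_\eta\|_p .
\end{align*}
By Lemma~\ref{lem-BD} with $c=1$, the supremum of the left-hand side over $u$ is $\log\E L_\omega(Z)=\log\sum_s\omega_s$. By Jensen's inequality,
\[
\log\sum_s\omega_s\ge\sum_{s:\,\nu_s>0}\nu_s\log\frac{\omega_s}{\nu_s}=-\frac1qD(\nu\|\mu)-\frac1pD(\nu\|\eta).
\]
We combine these inequalities and multiply by $q$. Since $q/p=1/(p-1)$, this is the upper bound in~\eqref{eq-core}.

\subsection{Proof of the lower bound}

Let $T_\rho f(y)=\E f(\rho y+\sqrt{1-\rho^2}Z)$ be the Gaussian noise operator.

\begin{lemma}[Reverse hypercontractivity~\cite{Borell}]\label{lem-Borell}
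Let $b<a<1$ be nonzero and let $0\le\rho\le\sqrt{(1-a)/(1-b)}$. Then $\|T_\rho f\|_b\ge\|f\|_a$ for every positive measurable $f$ on $\mathbb R^n$.
\end{lemma}

\mypar{A test statistic} Put $\rho^2=1/(p(1+\kappa))$. Let $\Phi$ be the maximizer that part~1 of Lemma~\ref{lem-dual} provides for $\psi_p(\nu^\star,\rho^2)$. Define
\[
\Phi_s(y)=\Phi(y+\rho x_s),\qquad f_s=\E\,\Phi_s(Z)^{1/q},\qquad \phi=T_\rho\Phi .
\]
Then
\begin{equation}\label{eq-f}
\E\phi(Z)=1,\qquad\sum_s\nu_s^\star\log f_s=\psi_p(\nu^\star,\rho^2).
\end{equation}
Both $\Phi$ and $\phi$ lie between $e^{-C(1+|y|)}$ and $e^{C(1+|y|)}$ for some $C$, so all expectations below are finite.

A large value of $f_s$ might be due to rare values of the noise. Reverse hypercontractivity turns it into control of a negative moment of $\phi$ at the full SNR. Indeed, $\phi(y+x_s)=T_\rho\Phi_s(y)$, so Lemma~\ref{lem-Borell} with $a=1/q$ and $b=-\kappa$ gives
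\begin{equation}\label{eq-negative}
\E\big[\ell_s(Z)\phi(Z)^{-\kappa}\big]=\|T_\rho\Phi_s\|_{-\kappa}^{-\kappa}\le\|\Phi_s\|_{1/q}^{-\kappa}=f_s^{-q\kappa}.
\end{equation}

\mypar{Change of prior} Put $\omega_s=\nu_s^\star f_s^{q\kappa}$. By~\eqref{eq-negative}, $\E[L_\omega(Z)\phi(Z)^{-\kappa}]\le1$. Two applications of Jensen's inequality give
\begin{equation}\label{eq-omega}
\E\log L_\omega(Z)\le\kappa\,\E\log\phi(Z)\le0 .
\end{equation}
For each $y$ the weights $\mu_s\ell_s(y)/L_\mu(y)$ sum to one, so concavity of the logarithm gives
\[
\log L_\omega(y)-\log L_\mu(y)\ge\sum_s\frac{\mu_s\ell_s(y)}{L_\mu(y)}\log\frac{\omega_s}{\mu_s}.
\]
Set $y=Z$ and take expectations. By~\eqref{eq-omega}, the definition of $\nu^\star$, and~\eqref{eq-f},
\[
G_t\ge\sum_s\nu_s^\star\log\frac{\omega_s}{\mu_s}=D(\nu^\star\|\mu)+q\kappa\,\psi_p(\nu^\star,\rho^2).
\]
This completes the proof of Theorem~\ref{thm-core}.

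\section{Explicit bounds}
\label{sec-explicit}

In this section $\sigma=1$. Since $\E[\ell_s(Z)\ell_{s'}(Z)]=e^{K(s,s')}$, the choice $\nu=\eta=\mu$ gives
\begin{equation}\label{eq-second}
\Lambda_t\Big[R-\frac I2\Big]\le\frac12\log\sum_{s,s'}\mu_s\mu_{s'}e^{K(s,s')}.
\end{equation}
Therefore $\zeta_+\le\frac12\log\lambda((P\otimes P)E)$, where $E$ is the diagonal matrix on $V\times V$ with entry $e^{\beta_j^2}$ at $(j,j)$ and entry $1$ at all other pairs.

For lower bounds, fix $\alpha\in(0,1)$ and put
\[
\kappa=\frac{1-\alpha}\alpha,\qquad\gamma=1+2\kappa=\frac{2-\alpha}\alpha,\qquad w_i=e^{\alpha\beta_i^2/2}-1 .
\]
We identify a path $s$ with the set $\{(s_k,k):1\le k\le t\}$. For a set $U$ of such pairs, let $w_U=\prod_{(i,k)\in U}w_i$. A \emph{marking} assigns to each path $s$ a probability distribution $g(\cdot|s)$ on the subsets $U\subseteq s$ with $w_U>0$. The next lemma uses the expansion over meeting sets that is familiar from polymer models, see, e.g.,~\cite{BL}.

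\begin{lemma}\label{lem-mark}
For every marking, $\Lambda_t[(\sqrt R-\sqrt I)_+^2]\ge-\frac1\alpha\log\Sigma_t$, where
\[
\Sigma_t=\sum_{U:\,w_U>0}w_U^{\alpha-1}\Big(\sum_s\mu_s\,g(U|s)^\gamma\Big)^\alpha .
\]
\end{lemma}

\begin{proof}
All sums over $U$ are restricted to $w_U>0$. Put $c_U=w_U^{-\kappa}\sum_s\mu_sg(U|s)^\gamma$, so that $\Sigma_t=\sum_Uc_U^\alpha$. Let $Q_U=c_U^\alpha/\Sigma_t$ and $f_s=\sum_{U\subseteq s}\sqrt{w_UQ_U}>0$.

For a probability vector $\eta$, write $\eta_U=\sum_{s\supseteq U}\eta_s$. We have $e^{\alpha K(s,s')/2}=\sum_{U\subseteq s\cap s'}w_U$, so the Cauchy-Schwarz inequality gives
\[
\sum_s\eta_sf_s=\sum_U\sqrt{w_UQ_U}\,\eta_U\le\Big(\sum_Uw_U\eta_U^2\Big)^{1/2}=\|L_\eta^{\alpha/2}\|_2 .
\]
By~\eqref{eq-gibbs}, $\psi_2(\nu,\alpha/2)\ge\sum_s\nu_s\log f_s$ for every $\nu$. As $1/(1+\kappa)=\alpha$, equations~\eqref{eq-envelope} and~\eqref{eq-psi2}, followed by~\eqref{eq-gibbs} again, give
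\[
\Lambda_t\big[(\sqrt R-\sqrt I)_+^2\big]\ge\inf_\nu\Big\{D(\nu\|\mu)+2\kappa\sum_s\nu_s\log f_s\Big\}\ge-\log\sum_s\mu_sf_s^{-2\kappa}.
\]
Now $f_s$ is at least the mean of $\sqrt{w_UQ_U}/g(U|s)$ under $g(\cdot|s)$, and $x\mapsto x^{-2\kappa}$ is convex and decreasing. Therefore
\[
\sum_s\mu_sf_s^{-2\kappa}\le\sum_s\mu_s\sum_{U:\,g(U|s)>0}g(U|s)^\gamma(w_UQ_U)^{-\kappa}=\sum_{U:\,c_U>0}c_UQ_U^{-\kappa}=\Sigma_t^{1/\alpha}.\qedhere
\]
\end{proof}

\subsection{Heterogeneous sensors}

Choose $g_1,\dots,g_N\in[0,1)$, not all zero, with $g_j=0$ whenever $\beta_j=0$. Define
\[
\widetilde P_{ij}=P_{ij}(1-g_j)^\gamma,\qquad c_j=w_j^{\alpha-1}\Big(\frac{g_j}{1-g_j}\Big)^{2-\alpha},\qquad
[A(z)]_{ij}=c_j\sum_{n\ge1}e^{\alpha zn}\big([\widetilde P^n]_{ij}\big)^\alpha,
\]
with $c_j=0$ if $g_j=0$.

\begin{proposition}\label{prop-matrix}
If $A(z)$ has finite entries and $\lambda(A(z))<1$, then $\zeta_-\ge z$. For every $P$ and $\beta$, there exist $\alpha$, $g_1,\dots,g_N$ and $z>\underline\zeta$ for which this condition holds.
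\end{proposition}

\begin{proof}
Mark each point $(s_k,k)$ independently with probability $g_{s_k}$. Let $U=\{(j_1,k_1),\dots,(j_m,k_m)\}$ with $0=k_0<k_1<\dots<k_m\le t$. Adding a state $j_0$ with law $\pi$ at time $0$, we get
\[
\sum_s\mu_sg(U|s)^\gamma=\sum_{j_0}\pi_{j_0}\,[\widetilde P^{t-k_m}\mathbf 1]_{j_m}\prod_{l=1}^m[\widetilde P^{k_l-k_{l-1}}]_{j_{l-1}j_l}\Big(\frac{g_{j_l}}{1-g_{j_l}}\Big)^\gamma .
\]
Apply $(\sum a_j)^\alpha\le\sum a_j^\alpha$ to the sum over $j_0$, and then sum over $U$ and $t$. This yields
\[
\sum_{t\ge1}e^{\alpha zt}\Sigma_t\le\sum_{m\ge0}\mathbf 1^\top A(z)^mb,\qquad b_i=\sum_{n\ge0}e^{\alpha zn}\big([\widetilde P^n\mathbf 1]_i\big)^\alpha .
\]
The matrix $\widetilde P$ is primitive, so every entry of $\widetilde P^n/\lambda(\widetilde P)^n$ has a positive limit. Finiteness of $A(z)$ thus forces $e^z\lambda(\widetilde P)<1$, and then $b$ is finite. Hence $\Sigma_t=O(e^{-\alpha zt})$, and Lemma~\ref{lem-mark} gives $\zeta_-\ge z$. The second claim is proved in Appendix B.
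\end{proof}

\subsection{Special case $\beta_i\equiv\beta$}

Define the extreme R\'enyi entropies of the $n$-step laws by
\[
h_\alpha(n)=\max_i\frac1{1-\alpha}\log\sum_j\big([P^n]_{ij}\big)^\alpha\quad(0<\alpha<1),\qquad
h_2(n)=\min_i\Big(-\log\sum_j\big([P^n]_{ij}\big)^2\Big).
\]
These numbers lie in $[0,\log N]$. So for $\alpha\in(0,1)\cup\{2\}$ there is a unique $F_\alpha=F_\alpha(\beta^2)>0$ with
\begin{equation}\label{eq-renewal}
\big(e^{\alpha\beta^2/2}-1\big)\sum_{n\ge1}e^{-h_\alpha(n)-nF_\alpha}=1 .
\end{equation}

\begin{proposition}\label{prop-scalar}
If $\beta_i\equiv\beta$, then
\[
\sup_{0<\alpha<1}\frac{1-\alpha}\alpha F_\alpha\ \le\ \zeta_-\ \le\ \zeta\ \le\ \zeta_+\ \le\ \frac12F_2 .
\]
\end{proposition}

\begin{proof}
Let $\alpha\in(0,1)\cup\{2\}$ and $w=e^{\alpha\beta^2/2}-1$. For a set of times $J=\{k_1<\dots<k_m\}$, with $k_0=0$, put
\[
\tau_J=\prod_{l=1}^mw\,e^{-h_\alpha(k_l-k_{l-1})},\qquad C_t=\sum_{J\subseteq\{1,\dots,t\}}\tau_J .
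\]
By~\eqref{eq-renewal}, $we^{-h_\alpha(n)-nF_\alpha}$ is a probability distribution on $n\ge1$ with full support and finite mean. Let $u_k$ be the probability that the corresponding renewal process visits $k$. Then $C_t=\sum_{k=0}^te^{kF_\alpha}u_k$, and $u_k$ has a positive limit by the renewal theorem. So $\frac1t\log C_t\to F_\alpha$.

Let $\mu_J$ be the law of $(S_k)_{k\in J}$. Adding a state at time $0$ as before, and summing out the positions from last to first, we obtain
\[
\sum_y\mu_J(y)^\alpha\le N\prod_le^{(1-\alpha)h_\alpha(k_l-k_{l-1})}\quad(\alpha<1),\qquad
\sum_y\mu_J(y)^2\le\prod_le^{-h_2(k_l-k_{l-1})}.
\]
For $\alpha<1$, mark the path at the times of a random set $J$, chosen with probability $\tau_J/C_t$ independently of the path. Then
\[
\Sigma_t\le N\sum_J(\tau_J/C_t)^{2-\alpha}\tau_J^{\alpha-1}=NC_t^{\alpha-1},
\]
and Lemma~\ref{lem-mark} gives the lower bound. For $\alpha=2$, the sum in~\eqref{eq-second} equals $\sum_Jw^{|J|}\sum_y\mu_J(y)^2\le C_t$, which gives the upper bound.
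\end{proof}

These scalar bounds also match up to a constant factor in SNR if $h_{2/3}(n)\le h_2(n)+C$ for all $n$. Indeed, $e^{-C}(e^x-1)\ge e^{e^{-C}x}-1$ by convexity, so the choice $\alpha=2/3$ gives
\[
\tfrac12F_2(e^{-C}\beta^2/3)\le\zeta\le\tfrac12F_2(\beta^2).
\]

\begin{proof}[Proof of Corollary~\ref{cor-detect}]
Choose $m$ such that~\eqref{eq-detect} holds with the sum restricted to $n\le m$. For these $n$, the rows of $P^n$ have supports of uniformly bounded size. On a simplex of fixed dimension, R\'enyi entropy converges uniformly to Shannon entropy as $\alpha\uparrow1$, by Dini's theorem. So there are $\alpha<1$ and $F>0$, the same for the whole family, with $(e^{\alpha\beta^2/2}-1)\sum_{n\le m}e^{-h_\alpha(n)-nF}>1$. Then $F_\alpha\ge F$, and Proposition~\ref{prop-scalar} applies.
\end{proof}

\section{Tightness of the bounds}
\label{sec-tight}

For $a,b>0$, let $\zeta_{a,b}=\lim_t\Lambda_t[aR-bI]/t$. The next result identifies all universal bounds of this form. In particular, the functions in~\eqref{eq-envelope} are exactly the maximal ones among them that give a lower bound.

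\begin{proposition}\label{prop-tight}
The inequality $\zeta_{a,b}\le\zeta$ holds for all $P$ and $\beta$ if and only if $a\le b/(1+b)$. The inequality $\zeta\le\zeta_{a,b}$ holds for all $P$ and $\beta$ if and only if $a\ge\max\{1,2b\}$.
\end{proposition}

\begin{proof}
If $a\le b/(1+b)$, then $\zeta_{a,b}\le\zeta_-$ by~\eqref{eq-envelope}. If $a\ge\max\{1,2b\}$, then $aR-bI\ge a(R-I/2)$. The maximum of $R-I/2$ over $\Pi(\nu)$ is nonnegative, so $\zeta_{a,b}\ge\zeta_+$. This proves sufficiency.

For necessity take the complete graph, with $P_{ij}=1/N$ and $\beta_i\equiv\beta$. For every path $s$,
\[
\E[\ell^\sigma_s(Z)L^\sigma_\mu(Z)]=\Big(1+\frac{e^{\sigma\beta^2}-1}N\Big)^t=\|L^\sigma_\mu\|_2^2 .
\]
By the Cauchy-Schwarz inequality, $\|L^\sigma_\eta\|_2\ge\|L^\sigma_\mu\|_2$ for every probability vector $\eta$. Since $\max_{\Pi(\nu)}(aR-bI)=2b\,\psi_2(\nu,a/(2b))$, the choice $\nu=\eta=\mu$ is optimal, and
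\begin{equation}\label{eq-complete}
\zeta_{a,b}=b\log\Big(1+\frac{e^{a\beta^2/(2b)}-1}N\Big).
\end{equation}
On the other hand, $\zeta=-\E\log Y$, where $Y=\frac1N\sum_ie^{\beta Z_i-\beta^2/2}$. We let $N\to\infty$ in two regimes.

First let $\beta^2=2r\log N$. Keep only the largest term of $Y$ and use $\E\max_iZ_i=(1+o(1))\sqrt{2\log N}$. For $r\ge1$ this gives
\begin{equation}\label{eq-rem}
\limsup_{N\to\infty}\frac\zeta{\log N}\le(\sqrt r-1)_+^2,
\end{equation}
and monotonicity in the SNR extends the bound to $r<1$. By~\eqref{eq-complete}, $\zeta_{a,b}/\log N\to(ar-b)_+$. At $r=(1+b)^2$, the inequality $\zeta_{a,b}\le\zeta$ forces $a(1+b)^2-b\le b^2$, that is, $a\le b/(1+b)$.

Next fix $\beta$. Since $\E Y=1$, we have $N\zeta=\E[N(Y-1-\log Y)]$. The integrand is nonnegative, and by the central limit theorem it converges in law to $(e^{\beta^2}-1)Z_1^2/2$. Fatou's lemma gives
\begin{equation}\label{eq-clt}
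\liminf_{N\to\infty}N\zeta\ge\frac{e^{\beta^2}-1}2 .
\end{equation}
So $\zeta\le\zeta_{a,b}$ forces $b(e^{a\beta^2/(2b)}-1)\ge(e^{\beta^2}-1)/2$ for all $\beta$. Letting $\beta\to0$ gives $a\ge1$, and letting $\beta\to\infty$ gives $a\ge2b$.
\end{proof}

\mypar{Optimality in Theorem~\ref{thm-main}} Take the complete graph with $\beta^2=2\log N$. By~\eqref{eq-complete}, $\zeta_+(\sigma)/\log N\to(\sigma-\frac12)_+$. Suppose that $\epsilon\zeta_+(\sigma/c)\le\zeta(\sigma)$ always holds. At $\sigma=(1+\epsilon/2)^2$, inequality~\eqref{eq-rem} gives $\epsilon(\sigma/c-\frac12)\le\epsilon^2/4$. This is equivalent to $c\ge2+\epsilon$.

\mypar{Optimality in Theorem~\ref{thm-threshold}} For the same sequence, with scales $r_N=\log N$, we have $\sigma_2=\frac12$, and $\sigma^\star\ge1$ by~\eqref{eq-rem}. Hence $\sigma^\star=2\sigma_2$.

For the other extreme take $\beta^2=n$. By~\eqref{eq-clt} we can choose $N_n$ so large that the complete graph has $N_n\zeta(1)\ge(e^n-1)/4$. With $r_n=e^n/N_n$ this gives $\sigma^\star\le1$. By~\eqref{eq-complete}, $\zeta_+(\sigma)/r_n\le e^{(\sigma-1)n}$, so $\sigma_2\ge1$. Hence $\sigma^\star=\sigma_2=1$.

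\section{Conclusion}
\label{sec-conclusion}

Replacing the entropy of the walk by the mutual information of a self-coupling strictly improves the bound of~\cite{BMV} for every chain and every nonzero profile of sensors. The improved bound is within a factor $3$ in SNR of the true exponent. Two copies of the walk determine the detectability threshold up to a factor $2$, and both ends of this range occur. Tilted moments of order $p\downarrow1$ determine it exactly, but they still involve Gaussian integrals. We leave open whether a deterministic formula computable in time polynomial in $N$ can achieve a universal SNR factor.

\section*{Appendix A}

\mypar{Proof of Lemma~\ref{lem-limit}}
\begin{proof}
Choose $m\ge1$ such that $\delta=\min_{i,j}[P^{m+1}]_{ij}>0$. Given $\nu_1$ on $\mathcal S^t$ and $\nu_2$ on $\mathcal S^u$, define $\nu$ on $\mathcal S^{t+m+u}$ as follows. The first $t$ and the last $u$ states are independent, with laws $\nu_1$ and $\nu_2$. Given these, the middle $m$ states have their conditional law under $\mu$. Under $\mu$, the joint law of the two outer blocks is at least $\delta$ times the product of their laws. Thus
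\[
D(\nu\|\mu)\le D(\nu_1\|\mu)+D(\nu_2\|\mu)-\log\delta .
\]
Any $\Gamma\in\Pi(\nu)$ restricts on the outer blocks to $\Gamma_1\in\Pi(\nu_1)$ and $\Gamma_2\in\Pi(\nu_2)$, and
\[
R(\Gamma)\le R(\Gamma_1)+R(\Gamma_2)+m\max_i\beta_i^2/2,\qquad I(\Gamma)\ge I(\Gamma_1)+I(\Gamma_2).
\]
The second inequality follows from data processing and from superadditivity of relative entropy with respect to a product measure. Hence $\Lambda_{t+m+u}\le\Lambda_t+\Lambda_u+C$, with $C\ge0$ independent of $t$ and $u$. The product coupling shows that $\Lambda_t\ge0$. So the sequence $\Lambda_{n-m}+C$, $n>m$, is nonnegative and subadditive, and Fekete's lemma applies.
\end{proof}

\mypar{Proof of Lemma~\ref{lem-dual}}
\begin{proof}
We drop the superscript $\sigma$. The objective in~\eqref{eq-psi} is continuous and $\|L_\eta\|_p\ge1$. Also $D(\nu\|\eta)\to\infty$ if $\eta_s\to0$ for some $s$ in the support of $\nu$. So a minimizer $\eta$ exists. The expression $\sum_s\nu_s\log(\nu_s/\eta_s)+\log\|L_\eta\|_p$ does not change when $\eta$ is multiplied by a positive constant. Its partial derivatives therefore vanish at the minimizer:
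\begin{equation}\label{eq-stationary}
\frac{\nu_s}{\eta_s}=\frac{\E[\ell_s(Z)L_\eta(Z)^{p-1}]}{\|L_\eta\|_p^p}\qquad\text{whenever }\nu_s>0 .
\end{equation}

For $\Phi>0$ with $\E\Phi(Z)=1$, put $f_s=\E[\ell_s(Z)\Phi(Z)^{1/q}]$. H\"older's inequality gives $\sum_s\eta_sf_s\le\|L_\eta\|_p$, so $\sum_s\nu_s\log f_s\le\psi_p(\nu,\sigma)$ by~\eqref{eq-gibbs}. For $\Phi=(L_\eta/\|L_\eta\|_p)^p$, equation~\eqref{eq-stationary} gives $f_s=\|L_\eta\|_p\,\nu_s/\eta_s$ on the support of $\nu$, and equality holds. This proves part~1.

Let $p=2$. Since $\E[\ell_s(Z)\ell_{s'}(Z)]=e^{\sigma K(s,s')}$, equation~\eqref{eq-stationary} says that
\[
\Gamma^\star(s,s')=\eta_s\eta_{s'}e^{\sigma K(s,s')}/\|L_\eta\|_2^2
\]
belongs to $\Pi(\nu)$. For every $\Gamma\in\Pi(\nu)$,
\[
D(\Gamma\|\Gamma^\star)=I(\Gamma)+2D(\nu\|\eta)-2\sigma R(\Gamma)+2\log\|L_\eta\|_2=2\psi_2(\nu,\sigma)-2\sigma R(\Gamma)+I(\Gamma).
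\]
The left-hand side is nonnegative and vanishes at $\Gamma^\star$, which proves part~2.
\end{proof}

\section*{Appendix B}

\mypar{Proof of the second claim of Proposition~\ref{prop-matrix}}
\begin{proof}
We treat the cases $\underline\zeta=0$ and $\underline\zeta>0$ separately.

\mypar{Case 1: $\underline\zeta=0$} Take $\alpha=\frac12$ and a node $j$ with $\beta_j\ne0$. Let $g_j=g$ be small and let all other $g_i$ be zero. Choose $m$ with $\delta=\min_i[P^m]_{ij}>0$. Then $\widetilde P^m\mathbf 1\le(1-\delta g)\mathbf 1$, so $\sum_n([\widetilde P^n]_{jj})^{1/2}=O(1/g)$, while $c_j=O(g^{3/2})$. Only column $j$ of $A(z)$ is nonzero, so $\lambda(A(0))=[A(0)]_{jj}=O(g^{1/2})$. Fix $g$ for which this is less than $1$. The series converge geometrically, so $A(z)$ is finite and $\lambda(A(z))<1$ for some $z>0$.

\mypar{Case 2: $\underline\zeta>0$} We use the parametrization of~\cite[Section VI]{BMV}. For $\alpha\in[0,1]$ let
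\[
[M_\alpha]_{ij}=P_{ij}^\alpha e^{-\alpha(1-\alpha)\beta_j^2/2}=P_{ij}^\alpha(1+w_j)^{\alpha-1},
\]
with the convention $0^0=0$, and let $v>0$ be its right Perron vector. Let $\theta=\theta(\alpha)\in\Delta$ be the stationary law of two consecutive states of the chain with transition probabilities $[M_\alpha]_{ij}v_j/(\lambda(M_\alpha)v_i)$. It depends continuously on $\alpha$. Averaging the logarithms of these probabilities under $\theta$ gives
\begin{equation}\label{eq-zalpha}
-\log\lambda(M_\alpha)=\alpha D(\theta\|P)+(1-\alpha)\big(\alpha R(\theta)-H(\theta)\big).
\end{equation}
At $\alpha=0$ we get $H(\theta)=\log\lambda(M_0)>0$, because $M_0$ is a primitive zero-one matrix and $N\ge2$. At $\alpha=1$ we have $D(\theta\|P)=0$, so $\underline\zeta>0$ forces $H(\theta)<R(\theta)$. Hence $H(\theta)=\alpha^2R(\theta)$ for some $\alpha\in(0,1)$. For this $\alpha$, equations~\eqref{eq-zalpha} and~\eqref{eq-old} give
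\[
z_0:=-\frac1\alpha\log\lambda(M_\alpha)=D(\theta\|P)+(1-\alpha)^2R(\theta)=D(\theta\|P)+\big(\sqrt{R(\theta)}-\sqrt{H(\theta)}\big)^2\ge\underline\zeta .
\]

Now take $g_j=w_j/(1+w_j)$, so that $c_j=w_j$. Define
\[
B_{ij}=e^{\alpha z_0}\widetilde P_{ij}^\alpha=e^{\alpha z_0}P_{ij}^\alpha(1+w_j)^{\alpha-2}.
\]
Then $B+B\,\diag(w)=M_\alpha/\lambda(M_\alpha)$. This matrix is irreducible with spectral radius $1$, and $B\,\diag(w)\ne0$, so $\lambda(B)<1$. Also $B\,\diag(w)v=v-Bv$. Hence the matrix $A'=\sum_{n\ge1}B^n\diag(w)$ is finite and satisfies $A'v=v$.

Expanding $[\widetilde P^n]_{ij}$ as a sum over paths gives $e^{\alpha z_0n}([\widetilde P^n]_{ij})^\alpha\le[B^n]_{ij}$. The inequality is strict as soon as two different paths of length $n$ lead from $i$ to $j$, and this is so for all large $n$. Thus $A(z_0)\le A'$ entrywise, with strict inequality throughout every column $j$ with $w_j>0$. It follows that $A(z_0)v<v$ in every coordinate, so $\lambda(A(z_0))<1$. Since $\lambda(B)<1$, the matrix $A(z)$ is finite and continuous near $z_0$. Therefore $\lambda(A(z))<1$ for some $z>z_0\ge\underline\zeta$.
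\end{proof}

\end{document}
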